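\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\complex}{\mathbf C}
\renewcommand{\P}{\mathbb P}
\renewcommand{\O}{\mathcal O}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gt}{\mathfrak t}
\newcommand{\lra}{\longrightarrow}
\newcommand{\demo}{\noindent {\sc Proof.}\;}

\begin{document}
\title[The Foulkes--Howe map in degree $d^{3/2}$]
{The Chow variety and the Foulkes--Howe map in degree $d^{3/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parbox{12cm}{\small
{\sc Abstract.}
Let $X$ be the Chow variety of hypersurfaces in $\P^n$ which are unions
of $d$ hyperplanes. We prove that $X$ is $r$-normal for
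$r \ge 40 \, n^3 d^{3/2}$. Equivalently, the Foulkes--Howe map
$S_r(S_d \, \complex^{n+1}) \to S_d(S_r \, \complex^{n+1})$ is surjective
in this range. The best bound in the literature is $d(d-1)$.}

\medskip

\parbox{12cm}{\small
It follows that, for each fixed $n$, the ideal of $X$ has Castelnuovo
regularity $O(d^{3/2})$, and every equation of $X$ has degree at least a
constant multiple of $d^{2/3}$.}

\medskip

\parbox{12cm}{\small
The problem is first reduced to one about forms vanishing on a rational
curve. That problem is solved by means of determinantal equations for
$X$ whose entries are higher logarithmic derivatives.}

\vspace{5mm}

\mbox{\small AMS subject classification (2020): 14N05, 13D02, 20G05, 05E10.}

\bigskip

\section{Introduction}
Brill and Gordan asked for the equations which express that a form is a
product of linear forms. Abdesselam and Chipalkatti \cite{AC1,AC2}
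studied the analogous loci of forms $L_1^{d-e} L_2^e$, and found that the
hard part of bounding their regularity is to prove $r$-normality. Here we
take up $r$-normality for the original locus of Brill and Gordan.

\subsection{} \label{section.notation}
We work over $\complex$. Fix a vector space $V$ of dimension $n+1 \ge 3$,
and write $W = V^*$. (Every binary form splits, so there is no problem for
$n=1$.) The ring of polynomial functions on $S_d \, W$ is
$R = \bigoplus_r S_r(S_d \, V)$, where $v^d \in S_d \, V$ stands for the
function $F \mapsto F(v)$. The {\sl Chow variety} is
\[ X = X_d = \{ [F] \in \P \, S_d \, W :
F = L_1 \cdots L_d \; \text{with $L_i \in W$} \}. \]
Write $I_X \subseteq R$ for its ideal, and $A = R/I_X$.

The variety $X$ is isomorphic to the $d$-th symmetric product of $\P W$
(see \cite[Ch.~4, \S 2]{GKZ}), so that $H^0(\O_X(r)) = S_d(S_r \, V)$.
Restriction to $X$ then becomes the {\sl Foulkes--Howe map}
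\begin{equation} \label{beta}
\beta_r : S_r(S_d \, V) \lra S_d(S_r \, V), \qquad
(v_1^d) \cdots (v_r^d) \longmapsto (v_1 \cdots v_r)^d .
\end{equation}
Its kernel is $(I_X)_r$ and its image is $A_r$. One says that $X$ is
$r$-normal if $\beta_r$ is surjective. We will prove:

\begin{Theorem} \sl
Let $n,d \ge 2$. The Chow variety $X_d$ is $r$-normal for every
\[ r \ge 40 \, n^3 \, d^{3/2}. \]
\label{main.theorem} \end{Theorem}

This bounds the degrees of the generators of $I_X$ from both sides.

\begin{Corollary} \sl
Let $n,d \ge 2$ and $r_1 = \lceil 40 \, n^3 d^{3/2} \rceil$.
\begin{enumerate}
\item[(i)] The ideal $I_X$ is $(r_1+1)$-regular, and in particular it is
generated in degrees $\le r_1+1$.
\item[(ii)] No hypersurface of degree $\le (d/40)^{2/3}/n^2$ contains $X$.
\item[(iii)] For $r \ge r_1$ there is an isomorphism of $GL(V)$-modules
\[ S_r(S_d \, V) \simeq S_d(S_r \, V) \oplus (I_X)_r . \]
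\end{enumerate}
\label{main.corollary} \end{Corollary}

Part (iii) says that Foulkes' conjecture \cite{Foulkes} holds in this
range for partitions with at most $n+1$ rows, and that it is realised by
the canonical map.

\subsection{Earlier work}
Let $r_0(d)$ be the least integer such that $X_d$ is $r$-normal for all
$r \ge r_0(d)$. Howe \cite{Howe} suggested that $r_0(d) \le d$. In large
enough dimension this fails for $d=5$ and $d=6$ (see \cite{MN,CIM}).
Brion proved that $r_0(d)$ is finite \cite{Brion1}, and later gave an
effective bound \cite{Brion2}. Landsberg \cite[Problem 7.19]{Landsberg}
asked for a polynomial bound; see also the discussion in
\cite[\S 2]{RSW}. A recent paper of OpenAI \cite{OAI} supplies one, namely
$r_0(d) \le d(d-1)$ for all $n$.

Theorem~\ref{main.theorem} lowers the exponent from $2$ to $3/2$ in every
fixed dimension. Correspondingly, Corollary~\ref{main.corollary}(ii) raises
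the lower bound on the degree of an equation from order $d^{1/2}$ to order
$d^{2/3}$. Our bound depends on $n$, and it is smaller than that of
\cite{OAI} once $d \ge 1600 \, n^6+2$.

We do not determine the true order of $r_0(d)$. Brill's equations for
$X_{d-1}$ have degree $d$, so Lemma~\ref{lemma.dual} below gives
$r_0(d) \ge d$ for $d \ge 3$. Whether there is a linear upper bound remains
open. In Section~\ref{section.rnc} we show that this is equivalent to a
linear bound on one reduction number of $A$.

\subsection{}
The proof uses a rational curve $\Gamma$ of degree about $n \sqrt{d}$,
which is constructed in Section~\ref{section.curve}. In
Section~\ref{section.normality} the theorem is deduced from two
propositions. The first says that an equation of low degree for a Chow
variety is singular at every product which has enough of its factors on
$\Gamma$; it is proved in Section~\ref{section.triples}. The second bounds
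the top degree of $A$ modulo the functions $F \mapsto F(v)$,
$v \in \Gamma$. It is the main step, and its proof takes up
Sections~\ref{section.log} and~\ref{section.reduction}.

The induction on $d$, in which one argument of a multilinear form is
detached from the others, follows \cite{OAI}. Lemma~\ref{lemma.shift} is a
version along $\Gamma$ of the polarization lemma used there and in
Ikenmeyer's proof \cite{Ikenmeyer} of McKay's theorem. The counting in
Section~\ref{section.reduction} is modelled on the theorem of Eakin and
Sathaye \cite{ES} (see also \cite{Caviglia,HT}), in which a small Hilbert
function forces a small reduction number. Logarithmic derivatives already
occur in Brill's equations, in the guise of Newton sums
(see \cite[Ch.~4, \S 2]{GKZ}).

\section{The auxiliary curve} \label{section.curve}

\subsection{}
Fix an integer $\mu \ge 1$ and put $q = n \mu$. Let $\complex[z]_k$ be the
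space of binary forms of degree $k$ in $z = (z_0,z_1)$. Choose a general
linear injection $W \to \complex[z]_q$, written $\xi \mapsto \xi(z)$. It has
the following properties.
\begin{itemize}
\item[G1.] For every $\xi \ne 0$, the form $\xi(z)$ has at least $q-n$
distinct roots.
\item[G2.] The multiplication map
$W \otimes \complex[z]_{\mu-1} \to \complex[z]_{q+\mu-1}$ is bijective.
\end{itemize}
Indeed, the forms with fewer than $q-n$ distinct roots make up a closed
subset of $\P^q$ of dimension less than $q-n$, and a general $n$-plane
misses it. Condition G2 is open, and it holds for the span of the monomials
$z_0^{i\mu} z_1^{q-i\mu}$, $0 \le i \le n$.

Define $\gamma : \complex^2 \to V$ by
$\langle \gamma(z), \xi \rangle = \xi(z)$, and let $\Gamma \subseteq V$ be
its image. By G2 the forms $\xi(z)$ have no common root, so we have an exact
sequence of vector bundles on $\P^1$:
\begin{equation} \label{seq.K}
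0 \lra \K \lra W \otimes \O \lra \O(q) \lra 0 .
\end{equation}
The bundle $\K$ has rank $n$ and degree $-n\mu$, and G2 gives
$H^0(\K(\mu-1))=0$. Therefore
\begin{equation} \label{K.split}
\K \simeq \O(-\mu)^{\oplus n}.
\end{equation}

For $v \in V$, let $D_v = \sum v_i \, \partial/\partial x_i$ denote the
polarization operator on polynomials in a variable $x \in V$.

\begin{Lemma} \sl
Let $G(x,z)$ be homogeneous of degree $c$ in $x$ and of degree $k < c \mu$
in $z$. If $D_{\gamma(z)} \, G = 0$, then $G=0$.
\label{lemma.shift} \end{Lemma}
\demo For $z \ne 0$, the kernel of $D_{\gamma(z)}$ on $S_c \, W$ is
$S_c \, \K_z$. Hence $G$ is a section of $(S_c \, \K)(k)$, which is a sum of
copies of $\O(k - c\mu)$. \qed

\subsection{}
Write $\partial_0,\partial_1$ for the derivatives with respect to $z_0,z_1$.
For $z \ne 0$, let $\gt_z \subseteq \bigoplus_k S_k V$ be the ideal generated
by $\partial_0 \gamma(z)$ and $\partial_1 \gamma(z)$. It is the ideal of the
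linear space of those $\eta \in W$ which have a multiple root at $z$. For a
finite set $B \subseteq \P^1$, define
\[ \gb(B) = \bigcap_{z \in B} \gt_z . \]
This is the unit ideal if $B$ is empty. The obvious elements of $\gb(B)$
have degree $|B|$. The next lemma provides elements of much smaller degree,
and it is the source of the square root in the main theorem.

\begin{Lemma} \sl
Assume $|B| \le \mu^2$, and let $\xi \in W$ be a nonzero element with no
multiple root in $B$. Then there is a form $\Delta \in \gb(B)$ of degree
$3q$ such that $\Delta(\xi) \ne 0$.
\label{lemma.sylvester} \end{Lemma}
\demo Let $g = \gcd(\partial_0 \xi, \partial_1 \xi)$ and $j = \deg g$. A
root of $\xi$ of multiplicity $\alpha$ is a root of $g$ of multiplicity
$\alpha-1$, and $g$ has no other roots (cf.~\cite[Lemma 8.1]{AC2}). Thus
$j \le n$ by G1, and $g$ has no root in $B$.

By (\ref{K.split}), the bundle $(S_\mu \K^*)(q)$ is a sum of copies of
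$\O(\mu^2+q)$, so its twist by $\O(-B)$ is globally generated. At each root
$z$ of $g$, the element $\xi$ is a nonzero vector of $\K_z$. We may therefore
choose a section of $(S_\mu \K^*)(q)$ which vanishes on $B$, and which takes
a nonzero value on $\xi \in \K_z$ at each root $z$ of $g$. The dual of
(\ref{seq.K}) gives an exact sequence
\[ 0 \lra S_{\mu-1} V \otimes \O \lra S_\mu V \otimes \O(q) \lra
(S_\mu \K^*)(q) \lra 0 . \]
Since $H^1(\O)=0$, the section lifts to an element
$\sigma \in S_\mu V \otimes \complex[z]_q$. Thus $\sigma(\eta)$ is a binary
$q$-ic whose coefficients are forms of degree $\mu$ in $\eta \in W$. It
vanishes at each root of $\eta$ lying in $B$, and $\sigma(\xi)$ is prime
to $g$.

The forms $\partial_0 \xi/g$ and $\partial_1 \xi/g$ are coprime of degree
$q-1-j$, so their ideal contains all forms of degree $2q-1-j$. Hence the
products $h \, \partial_i \xi$, with $h \in \complex[z]_q$, span the multiples
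of $g$ in $\complex[z]_{2q-1}$. This subspace has codimension $j \le q$. Since
$\sigma(\xi)$ is prime to $g$, the quotient is spanned by the products
$h' \sigma(\xi)$ with $h' \in \complex[z]_{q-1}$. So we can select $2q-j$
expressions $h \, \partial_i \eta$ and $j$ expressions $h' \sigma(\eta)$
which form a basis of $\complex[z]_{2q-1}$ when $\eta=\xi$.

Their determinant is a form in $\eta$ of degree $2q-j+j\mu \le 3q$, nonzero
at $\xi$. If $\eta$ has a multiple root at $z \in B$, then all $2q$
expressions vanish at $z$, and the determinant is zero. It therefore lies in
$\gb(B)$. Multiply it by a power of a linear form not vanishing at $\xi$ to
reach degree $3q$. \qed

\medskip

From now on, let
\begin{equation} \label{defn.u}
u = 3(n+1) \, q = 3n(n+1) \, \mu .
\end{equation}

\begin{Corollary} \sl
Let $B_0,\dots,B_n$ be pairwise disjoint subsets of $\P^1$, each with at
most $\mu^2$ elements. Then
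\[ S_u V = \gb(B_0)_u + \dots + \gb(B_n)_u . \]
\label{cor.unity} \end{Corollary}
\demo By G1, a nonzero $\xi$ has at most $n$ multiple roots, so one of the
$B_i$ contains none of them. By the lemma, the forms of degree $3q$ in
$\sum \gb(B_i)$ have no common zero in $\P W$. Hence $n+1$ general such forms
make up a regular sequence, and their ideal contains every form of degree
greater than $(n+1)(3q-1)$. \qed

\section{The normality of $X$} \label{section.normality}

\subsection{}
An element $P = v_1 \cdots v_r \in S_r V$ with all $v_i \in V$ will be called
a {\sl product}. A symmetric $d$-linear form $T$ on $S_r V$ is said to
{\sl vanish on products} if $T(P,\dots,P)=0$ for every product $P$. We will
use the following standard reformulation (see \cite[\S 2]{OAI}).

\begin{Lemma} \sl
The variety $X_d$ is $r$-normal iff no nonzero symmetric $d$-linear form on
$S_r V$ vanishes on products.
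\label{lemma.dual} \end{Lemma}
\demo The powers $v^d$ span $S_d V$, so by (\ref{beta}) the image of
$\beta_r$ is spanned by the $d$-th powers of products. The linear functionals
on $S_d(S_r V)$ are the symmetric $d$-linear forms on $S_r V$. \qed

\medskip

Define
\[ s(d) = 2d \, (q+n), \qquad m(d) = u \, (4nd+d+4), \]
and let $E_0 \subseteq S_d V = R_1$ be the span of the $v^d$ with
$v \in \Gamma$. We introduce the predicate
\[ \Theta(d,m) : \quad R_m = (I_{X_d})_m + E_0 \, R_{m-1}. \]
Observe that $\Theta(d,m)$ implies $\Theta(d,m+1)$. The two propositions
below are proved in Sections~\ref{section.triples} and
\ref{section.reduction} respectively.

\begin{Proposition} \sl
Let $d \ge 2$ and $r \ge s(d)+nd$. Suppose that the symmetric $d$-linear form
$T$ on $S_r V$ vanishes on products. Then
\[ T(x^r,P,\dots,P)=0 \]
for every $x \in V$, and every product $P$ with at least $s(d)$ of its
factors on $\Gamma$.
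\label{prop.singular} \end{Proposition}

\begin{Proposition} \sl
If $1 \le d \le \mu^2$, then $\Theta(d,m(d))$ holds.
\label{prop.reduction} \end{Proposition}

The first of these gives the inductive step.

\begin{Lemma} \sl
Let $d \ge 2$ and $r \ge s(d)+nd$. If $X_{d-1}$ is $r$-normal and
$\Theta(d-1,r-s(d))$ holds, then $X_d$ is $r$-normal.
\label{lemma.step} \end{Lemma}
\demo Let $T$ be a symmetric $d$-linear form on $S_r V$ which vanishes on
products, and fix $x \in V$. Then $T_x = T(x^r,-,\dots,-)$ is a functional on
$S_{d-1}(S_r V)$. In this proof, $R$, $E_0$ and $\beta_r$ refer to forms of
degree $d-1$. The functional $\lambda = T_x \circ \beta_r$ on $R_r$ is given by
\[ \lambda \big( (v_1^{d-1}) \cdots (v_r^{d-1}) \big) = T(x^r,P,\dots,P),
\qquad P = v_1 \cdots v_r . \]
It vanishes on $(I_{X_{d-1}})_r$, and by Proposition~\ref{prop.singular} it
vanishes on $E_0^{s(d)} R_{r-s(d)}$. These two spaces span $R_r$, since
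$\Theta(d-1,m)$ holds for all $m \ge r-s(d)$. Hence $\lambda=0$, which means
that $T_x$ vanishes on products. As $X_{d-1}$ is $r$-normal, $T_x=0$. The
powers $x^r$ span $S_r V$, and so $T=0$. \qed

\subsection{Proof of Theorem~\ref{main.theorem}}
Take $\mu = \lceil \sqrt{d} \, \rceil$. Since $d \ge (\mu-1)^2+1$, we have
$\mu^2 \le 2d$. For $n,d \ge 2$,
\[ m(d) \le \tfrac{9}{2} \, n^2 \mu \cdot \tfrac{11}{2} \, nd
\le 25 \, n^3 d \mu, \qquad s(d) \le 4nd\mu \le n^3 d \mu . \]
As $26 \sqrt{2} < 40$, the hypothesis gives $r \ge s(d)+m(d)$. Thus for
$2 \le k \le d$ we have $r - s(k) \ge m(k) \ge \max\{m(k-1),nk\}$, and
$\Theta(k-1,r-s(k))$ holds by Proposition~\ref{prop.reduction}. Now
$X_1 = \P W$ is $r$-normal, and Lemma~\ref{lemma.step} shows in turn that
$X_2,\dots,X_d$ are $r$-normal. \qed

\subsection{Proof of Corollary~\ref{main.corollary}}
For (i), we need $H^i(\I_X(r_1+1-i))=0$ for $i \ge 1$. The case $i=1$ is the
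theorem. For $i \ge 2$, the group is a quotient of $H^{i-1}(\O_X(r_1+1-i))$,
which is zero if $i-1 > \dim X = nd$. In the remaining cases
$k = r_1+1-i$ is nonnegative. Then $H^{i-1}(\O_X(k))$ is the space of
invariants of the symmetric group in
$H^{i-1}((\P W)^d,\O(k,\dots,k)) = 0$.

For (ii), an equation of degree $k$ for $X_d$ is a symmetric $k$-linear form
on $S_d \, W$ which vanishes on products. It is zero if $k=1$. If $k \ge 2$
and $d \ge 40 \, n^3 k^{3/2}$, it is zero by the theorem and
Lemma~\ref{lemma.dual}, with $V$ and $W$ interchanged. Part (iii) follows from
complete reducibility. \qed

\section{Collinear triples} \label{section.triples}
This section contains the proof of Proposition~\ref{prop.singular}.

\subsection{}
Write $s = s(d)$ and $P = v_1 \cdots v_r$. For $0 \le c \le r$, define
\[ H_c(x; \, v_1,\dots,v_c; \, v_{c+1},\dots,v_r) =
T(x^c \, v_{c+1} \cdots v_r, P, \dots, P). \]
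This polynomial is symmetric in $v_1,\dots,v_c$, and has degree $d-1$ in each
of them. It is also symmetric in $v_{c+1},\dots,v_r$. Moreover
\begin{equation} \label{DH}
D_{v_c} H_c = c \, H_{c-1}.
\end{equation}
Consider the predicate
\[ \gP(c,L) : \quad H_c = 0 \;\; \text{whenever $L$ of the vectors
$v_{c+1},\dots,v_r$ lie on $\Gamma$.} \]
By hypothesis $H_0=0$. Differentiate this identity with respect to $v_1$ in
the direction $x$. Since $T$ is symmetric, we get $d \, H_1=0$. Put
\[ L_c = 2dq + 2d(c-1), \]
so that $L_n \le s$, and $\gP(1,L_1)$ holds trivially.

\begin{Lemma} \sl
For $2 \le c \le n$, the predicate $\gP(c-1,L_{c-1})$ implies $\gP(c,L_c)$.
\label{lemma.peel} \end{Lemma}
\demo Regard $x$ and $v_3,\dots,v_c$ as parameters, and write
\[ \Phi(a,b; \, w_1,\dots,w_{r-c}) =
H_c(x; \, a,b,v_3,\dots,v_c; \, w_1,\dots,w_{r-c}). \]
Permuting $a,b,w_1$ does not change $P$. Linearity of $T$ in its first
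argument therefore gives, for $w_1 = \alpha \, a + \alpha' b$,
\begin{equation} \label{three.term}
\Phi(a,b; \, w_1,w_2,\dots) = \alpha \, \Phi(w_1,b; \, a,w_2,\dots)
+ \alpha' \, \Phi(a,w_1; \, b,w_2,\dots).
\end{equation}

\noindent {\bf Claim 1}: If $L_{c-1}$ of the $w_i$ lie on $\Gamma$, then
$\Phi(a,a;w)=0$ for all $a$.

\smallskip

\noindent Proof. By (\ref{DH}) and the hypothesis, both $D_a$ and $D_b$
annihilate $\Phi(a,b;w)$. Hence $D_y$ annihilates $\Phi(a,a+\epsilon y;w)$
for all $y \in V$ and $\epsilon \ne 0$, and by continuity for $\epsilon=0$.
Since $\Phi(a,a;w)$ has positive degree in $x$, it is zero.

\medskip

Let $\Phi_k(t;y,y';w)$ be the part of $\Phi(t+y,t+y';w)$ which has total
degree $k$ in $(y,y')$. It is homogeneous of degree $2(d-1)-k$ in $t$.

\medskip

\noindent {\bf Claim 2}: Let $0 \le k \le 2(d-1)$. If $t \in \Gamma$, and
$L_{c-1}+k+1$ of the $w_i$ lie on $\Gamma$, then $\Phi_k(t;y,y';w)=0$.

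\smallskip

\noindent Proof. We use induction on $k$. Let $L = L_{c-1}+k+1$, and suppose
that $w_1,\dots,w_L \in \Gamma$. First take $t=w_1$, and write
\[ h(y,y') = \Phi_k(t; \, y,y'; \, t,w_2,\dots). \]
The vectors $w_2,\dots,w_L$ are enough for the induction hypothesis. Thus for
any $y'' \in V$, the polynomial $\Phi(t+y,t+y'; \, t+y'',w_2,\dots)$ has no
terms of degree less than $k$ in $(y,y')$. Consequently its part of total
degree $k$ in $(y,y',y'')$ is $h(y,y')$.

Apply (\ref{three.term}) with $a=t+y$, $b=t+y'$ and $\alpha+\alpha'=1$, and
take the parts of degree $k$. The result is
\begin{equation} \label{h.relation}
h(y,y') = \alpha \, h(y'',y') + \alpha' \, h(y,y''), \qquad
y'' = \alpha \, y + \alpha' y' .
\end{equation}
By Claim 1, $h$ vanishes on the diagonal. Fix $y,y'$, and for scalars
$\theta,\theta'$ put
\[ y_\theta = y + \theta \, (y'-y), \qquad
\varphi(\theta,\theta') = (\theta'-\theta) \, h(y_\theta,y_{\theta'}). \]
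Then (\ref{h.relation}), applied to $y_\theta,y_{\theta'},y_{\theta''}$, reads
\[ \varphi(\theta,\theta') = \varphi(\theta,\theta'') +
\varphi(\theta'',\theta'). \]
Differentiating in $\theta'$ at $\theta'=\theta''$ gives
$\frac{\partial \varphi}{\partial \theta'}(\theta,\theta'') =
h(y_{\theta''},y_{\theta''}) = 0$. Hence
$h(y,y') = \varphi(0,1) = \varphi(0,0) = 0$.

We have shown that $\Phi_k(t;y,y';w)$ vanishes at $t=w_1$, and by symmetry it
vanishes at $t=w_2,\dots,w_L$. Now $\Phi_k(\gamma(z);y,y';w)$ is a binary form
in $z$ of degree at most $2(d-1)q < L$. If $w_1,\dots,w_L$ are general points
of $\Gamma$, then it has $L$ distinct roots and must be zero. By continuity
the same holds for all $w_1,\dots,w_L \in \Gamma$. This proves Claim 2.

\medskip

For $k=2(d-1)$ we have $\Phi_k(t;y,y';w) = \Phi(y,y';w)$, and
$L_{c-1}+k+1 \le L_c$. The lemma follows. \qed

\subsection{}
We now know $\gP(n,s)$. Suppose that $n < c \le r-s$, that $\gP(c-1,s)$
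holds, and that $s$ of the vectors $v_{c+1},\dots,v_r$ lie on $\Gamma$. By
(\ref{DH}) and symmetry, $H_c$ is annihilated by $D_{v_1},\dots,D_{v_c}$.
Since $c$ general vectors span $V$, this forces $H_c=0$. By induction,
$\gP(r-s,s)$ holds.

Finally substitute $v_i = \gamma(z^{(i)})$ for $r-s < i \le r$, with
independent variables $z^{(i)}$. After this substitution $H_{r-s}=0$. Suppose
that $c > r-s$ and $H_{c-1}=0$. Then $D_{\gamma(z^{(c)})} H_c=0$. The degree of
$H_c$ in $z^{(c)}$ is $q(d-1) = n(d-1)\mu$, which is less than $c \mu$ because
$c > r-s \ge nd$. Lemma~\ref{lemma.shift} gives $H_c=0$. We arrive at $H_r=0$,
which is Proposition~\ref{prop.singular}. \qed

\section{Logarithmic derivatives and determinants} \label{section.log}
In this section and the next, $1 \le d \le \mu^2$. We will construct elements
of $I_X$ whose lowest terms along $\Gamma$ can be prescribed.

\subsection{}
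For $0 \le j \le d$, let
\[ E_j = \sum_{v \in \Gamma} v^{d-j} \, S_j V \subseteq S_d V . \]
This is the span of the functions which take a derivative of $F$ of order at
most $j$ and evaluate it at a point of $\Gamma$. We have
$E_0 \subseteq E_1 \subseteq \dots \subseteq E_d = S_d V$, and $E_j$ is spanned
by the elements
\begin{equation} \label{basis.form}
v^{d-j} \, w^j \qquad (v \in \Gamma, \; w \in V).
\end{equation}
Choose a basis $y_1,y_2,\dots$ of $S_d V$ by starting with a basis of $E_0$ and
extending it to $E_1,E_2,\dots$, using elements (\ref{basis.form}) at the
$j$-th stage. Those chosen at the $j$-th stage are said to have {\sl level}
$j$. Thus $R$ is the polynomial ring in the $y_i$.

The {\sl profile} of a monomial is the vector $p=(p_0,\dots,p_d)$, where $p_j$
is its degree in the variables of level $j$. Order the profiles
lexicographically, so that $p>p'$ if the first nonzero entry of $p-p'$ is
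positive. Let $R_{\ge p}$ and $R_{>p}$ be the spans of the monomials of
profile $\ge p$ and $>p$ respectively. Then
\begin{equation} \label{mult}
R_{\ge p} \, R_{\ge p'} \subseteq R_{\ge p+p'}, \qquad
R_{> p} \, R_{\ge p'} \subseteq R_{> p+p'} .
\end{equation}
Write $[j]$ for the profile with entry $u$ in position $j$ and zeros elsewhere.
A product of $u$ elements of $E_j$ lies in $R_{\ge [j]}$. For $j \ge 1$, a form
of degree $u$ in the ideal $(E_{j-1})$ lies in $R_{>[j]}$.

\subsection{}
Regard $\Delta \in S_u V$ as a differential operator $\Delta(\partial)$ with
constant coefficients, acting on functions on $V$. If
$\Delta = w_1 \cdots w_u$, then
\begin{equation} \label{faa}
F^u \, \Delta(\partial) \log F = \sum_\pi (-1)^{|\pi|-1} (|\pi|-1)! \;
F^{u-|\pi|} \prod_{C \in \pi} \partial_C F .
\end{equation}
Here $\pi$ runs over the set partitions of $\{1,\dots,u\}$, and
$\partial_C = \prod_{i \in C} \partial_{w_i}$. In particular, the left hand
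side is a polynomial of degree $u$ in $F$.

Fix $z \ne 0$, $w \in V$ and $1 \le j \le d$, and write $v=\gamma(z)$. Define a
linear map
\[ \kappa = \kappa_{z,w,j} : S_u V \lra R_u \]
by letting $\kappa(\Delta)$ be the coefficient of $t^{u(j-1)}$ in
$(F^u \, \Delta(\partial) \log F)(v+tw)$.

\begin{Lemma} \sl
These maps have the following properties.
\begin{enumerate}
\item[(i)] $\kappa(\Delta) \in R_{\ge [j]}$ for all $\Delta$.
\item[(ii)] $\kappa(\Delta) \in R_{>[j]}$ if $\Delta \in \gt_z$.
\item[(iii)] $\kappa(w^u)$ is congruent modulo $R_{>[j]}$ to a nonzero scalar
times $(v^{d-j} w^j)^u$.
\item[(iv)] If $\kappa_0,\dots,\kappa_d$ are any $d+1$ of these maps, and
$\Delta_0,\dots,\Delta_d \in S_u V$, then
$\det \big( \kappa_l(\Delta_k) \big)_{0 \le k,l \le d} \in I_X$.
\end{enumerate}
\label{lemma.kappa} \end{Lemma}
\demo By (\ref{faa}) and Taylor's formula, $\kappa(\Delta)$ is a linear
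combination of products of $u$ factors, each of which is a derivative of $F$
evaluated at $v$. The orders of these derivatives add up to $u+u(j-1)=uj$.
Either some order is less than $j$, and the product lies in $(E_{j-1})$; or all
the orders equal $j$, and the factors lie in $E_j$. This proves (i).

For (ii), we may assume that $\Delta = w_1 \cdots w_u$ with
$w_1 = \partial_i \gamma(z)$. In a product where all the orders equal $j$, one
factor is a scalar multiple of
$\gamma(z)^{d-j} \, \partial_i \gamma(z) \, h$ for some $h \in S_{j-1} V$. Keeping
$h$ fixed, this is proportional to the derivative of the $E_{j-1}$-valued
function $z \mapsto \gamma(z)^{d-j+1} h$. Hence it lies in $E_{j-1}$, and so
$\kappa(\Delta) \in (E_{j-1})$.

For (iii), work modulo $(E_{j-1})$. Then $f(t) = F(v+tw)$ has the form
$t^j g(t)$, with $g(0) = \binom{d}{j} \, v^{d-j} w^j$. We have
\[ f^u \, (\log f)^{(u)} = (-1)^{u-1} (u-1)! \; j \; t^{u(j-1)} g^u
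+ t^{uj} \, g^u \, (\log g)^{(u)}, \]
where $g^u (\log g)^{(u)}$ is a polynomial in $t$. The assertion follows, since
$j \ne 0$.

For (iv), let $F = L_1 \cdots L_d$. Then
\[ F^u \, \Delta(\partial) \log F = (-1)^{u-1} (u-1)! \,
\sum_{i=1}^d \Delta(L_i) \, (F/L_i)^u . \]
So at this $F$, each functional $\Delta \mapsto \kappa_l(\Delta)(F)$ is a linear
combination of the $d$ functionals $\Delta \mapsto \Delta(L_i)$. The matrix has
rank at most $d$. \qed

\subsection{}
Put $M = (n+1) \, d+1$.

\begin{Proposition} \sl
For $1 \le i \le M$, let $f_i = v_i^{d-j_i} w_i^{j_i} \in R_1$, where
$v_i \in \Gamma$, $w_i \in V$ and $1 \le j_i \le d$. Let
$p = [j_1] + \dots + [j_M]$. Then
\[ (f_1 \cdots f_M)^u \in I_X + R_{>p} . \]
\label{prop.equations} \end{Proposition}
\demo Write $v_i = \gamma(z^{(i)})$. The linear space $I_X+R_{>p}$ does not
depend on the $z^{(i)}$. By continuity, we may assume that they are nonzero and
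define distinct points of $\P^1$. Let $\kappa_i = \kappa_{z^{(i)},w_i,j_i}$. By
Lemma~\ref{lemma.kappa}(i),(iii) and (\ref{mult}), it is enough to show that
\begin{equation} \label{goal}
\prod_{k=1}^M \kappa_k(w_k^u) \in I_X + R_{>p} .
\end{equation}

An {\sl arrangement of length $i$} consists of a partition of $\{1,\dots,i\}$
into $n+1$ possibly empty sets $B_0,\dots,B_n$, together with forms
$\Delta_1,\dots,\Delta_i \in S_u V$, such that
\[ \Delta_k \in \gt_{z^{(l)}} \quad
\text{whenever $l<k$, and $l,k$ lie in the same set.} \]
We claim that for every arrangement of length $i \le M$, the element
\[ \Pi = \prod_{k \le i} \kappa_k(\Delta_k) \; \prod_{k>i} \kappa_k(w_k^u) \]
lies in $I_X+R_{>p}$. The case $i=0$ is (\ref{goal}). The proof is by descending
induction on $i$.

\medskip

\noindent {\bf Case 1:} One of the sets has at least $d+1$ elements. (This
always happens for $i=M$.)

\noindent Let $B$ consist of $d+1$ elements of that set. By
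Lemma~\ref{lemma.kappa}(iv),
\[ \sum_\tau \operatorname{sgn}(\tau) \prod_{l \in B}
\kappa_l(\Delta_{\tau(l)}) \in I_X, \]
the sum being over the permutations $\tau$ of $B$. If $\tau$ is not the
identity, then $\tau(l)>l$ for some $l$. For this $l$ we have
$\kappa_l(\Delta_{\tau(l)}) \in R_{>[j_l]}$ by Lemma~\ref{lemma.kappa}(ii).
Hence, writing $p' = \sum_{l \in B} [j_l]$,
\[ \prod_{l \in B} \kappa_l(\Delta_l) \in I_X + R_{>p'} . \]
The product of the other factors of $\Pi$ lies in $R_{\ge p-p'}$, and the claim
follows from (\ref{mult}).

\medskip

\noindent {\bf Case 2:} Each set has at most $d$ elements.

\noindent Then $i<M$. Identify an index $l$ with the point
$z^{(l)} \in \P^1$. Since $d \le \mu^2$, Corollary~\ref{cor.unity} allows us to
write
\[ w_{i+1}^u = \Delta^{(0)} + \dots + \Delta^{(n)}, \qquad
\Delta^{(\nu)} \in \gb(B_\nu)_u . \]
Adjoining $i+1$ to $B_\nu$ and setting $\Delta_{i+1} = \Delta^{(\nu)}$ gives an
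arrangement of length $i+1$. As $\kappa_{i+1}$ is linear, $\Pi$ is the sum of the
elements attached to these $n+1$ arrangements. Each of them lies in
$I_X+R_{>p}$ by induction. \qed

\section{Proof of Proposition \ref{prop.reduction}} \label{section.reduction}
The equations just constructed apply only to monomials divisible by many
$u$-th powers. A monomial of degree $m(d)$ need not have this property, because
$R$ has very many variables. We will use the small Hilbert function of $A$ to
show that the relevant monomial does have it.

\subsection{}
Let $m=m(d)$, and suppose that $\Theta(d,m)$ is false. Then there is a nonzero
functional $\lambda$ on $R_m$ which vanishes on $(I_X)_m + E_0 \, R_{m-1}$.

Order the monomials $y^e = \prod y_i^{e_i}$ first by their profiles, and break
ties by the lexicographic order on $e$. This total order is compatible with
multiplication. Let $y^e$ be the greatest monomial of degree $m$ such that
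$\lambda(y^e) \ne 0$. It involves no variable of level $0$.

\begin{Lemma} \sl
We have $\prod_i (e_i+1) \le (m+1)^{nd+1}$.
\label{lemma.count} \end{Lemma}
\demo We first show that the monomials dividing $y^e$ are linearly independent
in $A$. Otherwise some nontrivial homogeneous combination of them lies in
$I_X$. Let $y^f$ be the least monomial occurring in it. Multiply the combination
by $y^{e-f}$ and apply $\lambda$. Every monomial other than $y^e$ which appears is
greater than $y^e$, so we obtain $\lambda(y^e)=0$, a contradiction.

There are $\prod (e_i+1)$ such monomials, all of degree at most $m$. For
$0 \le k \le m$,
\[ \dim A_k \le \dim S_d(S_k V) \le (\dim S_k V)^d \le (m+1)^{nd}. \]
Summing over $k$ gives the result. \qed

\subsection{}
Write $e_i = u \, a_i + b_i$ with $0 \le b_i < u$. By concavity of the logarithm,
\[ \frac{b_i}{u} \, \log(u+1) \le \log(b_i+1) \le \log(e_i+1). \]
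From (\ref{defn.u}) and $d \le \mu^2$ we get $4nd+d+4 \le 9nd \le u^2$, and hence
$m+1 \le (u+1)^3$. Lemma~\ref{lemma.count} now yields
\[ \frac{1}{u} \sum_i b_i \le (nd+1) \, \frac{\log(m+1)}{\log(u+1)}
\le 3(nd+1). \]
Therefore
\[ \sum_i a_i = \frac{m}{u} - \frac{1}{u} \sum_i b_i \ge
(4nd+d+4) - 3(nd+1) = M . \]
So we can write $y^e = (f_1 \cdots f_M)^u \, y^{e'}$, where each $f_i$ is a
variable of positive level, repetitions being allowed. These variables are of
the form (\ref{basis.form}), and Proposition~\ref{prop.equations} applies.
Multiplying its conclusion by $y^{e'}$, we see that $y^e$ is congruent modulo
$I_X$ to a combination of monomials of degree $m$ with strictly greater
profiles. All of these are annihilated by $\lambda$, whence $\lambda(y^e)=0$.

This contradiction proves Proposition~\ref{prop.reduction}, and with it
Theorem~\ref{main.theorem}. \qed

\section{The rational normal curve} \label{section.rnc}
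Proposition~\ref{prop.singular} and Lemma~\ref{lemma.step} hold for every value
of $\mu$. In this section we take $\mu=1$, so that $\Gamma$ is the cone over the
rational normal curve. Then $E_0$ has dimension $nd+1 = \dim A$. No nonzero
product of linear forms vanishes on $\Gamma$, so $E_0$ is spanned by a system of
parameters for $A$. Let $\rho(d)$ be the least $m$ for which $\Theta(d,m)$ holds.
Thus $\rho(d)-1$ is the reduction number of $A$ with respect to $E_0$.

\begin{Proposition} \sl
For $d \ge 2$,
\[ \begin{aligned}
r_0(d) & \le 4nd + \max \{ nd, \, \rho(1),\dots,\rho(d-1) \}, \\
\rho(d) & \le \max \{ nd, \, r_0(d)+1 \}.
\end{aligned} \]
In particular, for fixed $n$ and any $\theta \ge 1$, we have
$r_0(d) = O(d^\theta)$ iff $\rho(d) = O(d^\theta)$.
\end{Proposition}
\demo Here $s(d)=4nd$, and the first inequality follows from
Lemma~\ref{lemma.step} by induction.

For the second, let $m \ge \max\{nd,r_0(d)+1\}$, and let $T$ be a symmetric
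$d$-linear form on $S_m V$ which annihilates $\beta_m(E_0 \, R_{m-1})$. Since
$\beta_{m-1}$ is surjective,
\[ T(\gamma(z) \, x_1^{m-1}, \dots, \gamma(z) \, x_d^{m-1}) = 0 \]
identically. Up to a nonzero scalar, this polynomial is obtained from
$T(x_1^m,\dots,x_d^m)$ by applying $D_{\gamma(z)}$ in each of the variables
$x_1,\dots,x_d$ in turn. Before each step, the degree in $z$ is at most
$n(d-1)<m$. Lemma~\ref{lemma.shift} therefore gives $T=0$. Hence
$E_0 \, R_{m-1}$ maps onto $S_d(S_m V)$, and $\Theta(d,m)$ holds. \qed

\begin{thebibliography}{99}

\bibitem{AC1}
A.~Abdesselam and J.~Chipalkatti.
A regularity result for a locus of Brill type.
arXiv:math/0405236, 2004.

\bibitem{AC2}
A.~Abdesselam and J.~Chipalkatti.
The bipartite Brill--Gordan locus and angular momentum.
arXiv:math/0502542, 2005.

\bibitem{Brion1}
M.~Brion.
Stable properties of plethysm: on two conjectures of Foulkes.
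{\em Manuscripta Math.}, 80:347--371, 1993.

\bibitem{Brion2}
M.~Brion.
Sur certains modules gradu\'es associ\'es aux produits sym\'etriques.
In {\em Alg\`ebre non commutative, groupes quantiques et invariants},
S\'emin.~Congr.~2, pages 157--183. Soc.~Math.~France, 1997.

\bibitem{Caviglia}
G.~Caviglia.
A theorem of Eakin and Sathaye and Green's hyperplane restriction theorem.
arXiv:math/0510397, 2005.

\bibitem{CIM}
M.-W.~Cheung, C.~Ikenmeyer and S.~Mkrtchyan.
Symmetrizing tableaux and the 5th case of the Foulkes conjecture.
{\em J.~Symbolic Comput.}, 80:833--843, 2017.

\bibitem{ES}
P.~Eakin and A.~Sathaye.
Prestable ideals.
{\em J.~Algebra}, 41:439--454, 1976.

\bibitem{Foulkes}
H.~O.~Foulkes.
Concomitants of the quintic and sextic up to degree four in the
coefficients of the ground form.
{\em J.~London Math.~Soc.}, 25:205--209, 1950.

\bibitem{GKZ}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky.
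{\em Discriminants, Resultants, and Multidimensional Determinants}.
Birkh\"auser, 1994.

\bibitem{HT}
L.~T.~Hoa and N.~V.~Trung.
Borel-fixed ideals and reduction number.
arXiv:math/0311300, 2003.

\bibitem{Howe}
R.~Howe.
$(GL_n,GL_m)$-duality and symmetric plethysm.
{\em Proc.~Indian Acad.~Sci.~Math.~Sci.}, 97:85--109, 1987.

\bibitem{Ikenmeyer}
C.~Ikenmeyer.
On McKay's propagation theorem for the Foulkes conjecture.
arXiv:1509.04957, 2015.

\bibitem{Landsberg}
J.~M.~Landsberg.
Geometric complexity theory: an introduction for geometers.
{\em Ann.~Univ.~Ferrara}, 61:65--117, 2015.

\bibitem{MN}
J.~M\"uller and M.~Neunh\"offer.
Some computations regarding Foulkes' conjecture.
{\em Experiment.~Math.}, 14:277--283, 2005.

\bibitem{OAI}
OpenAI.
Quadratic stabilization of the canonical Foulkes--Howe map.
Preprint, {\tt github.com/openai/math}, September 2026.

\bibitem{RSW}
C.~Raicu, S.~V.~Sam and J.~Weyman.
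On some modules supported in the Chow variety.
{\em Vietnam J.~Math.}, 50:501--521, 2022.

\end{thebibliography}

\end{document}
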